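\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\st}[1]{\par\vspace{3mm}\noindent{\bf #1} }
\newcommand{\pf}{\par\vspace{2mm}\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\par\vspace{2mm}}

\begin{document}

\begin{center}
{\Large\bf The homoclinic speed, peaked waves and compactons\\[1mm]
of the hydrodynamic system describing relaxing media}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

{\footnotesize {\bf Abstract.} We find all parameter values for which the
traveling wave reduction of a relaxing hydrodynamic model has a homoclinic loop,
and prove that the corresponding speed is unique. The loop describes a peaked
periodic wave and not, as was believed, a compacton. We classify the bounded
continuous waves and the admissible compactons. The latter contain shocks and
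are given explicitly.}

\section{Introduction}

Solitary waves of finite width, or compactons, were introduced by Rosenau and
Hyman \cite{RH} for a nonlinearly dispersive relative of the Korteweg--de Vries
equation. The traveling wave (TW) equation of that model has a first integral, so
the waves are found by quadrature. A dissipative model usually has no such
integral, and a localized wave, if there is one, must select its own speed.

Vladimirov \cite{V} studied this question for a relaxing medium in a constant
field of force. He reduced the model to a planar system and proved that a stable
limit cycle is born in an Andronov--Hopf bifurcation. His computations showed the
cycle growing into a homoclinic loop. He joined the loop to a stationary profile
and concluded that the model has exactly one compacton-like solution; the
conclusion is repeated in \cite{V2}. Later work on homoclinic waves in related
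non-local models \cite{VMSS,VS} relies on a Hamiltonian reduction, which is not
available here. To our knowledge, neither the existence of the loop nor the
uniqueness of its speed has been proved for any choice of the parameters.

In this paper both facts are proved in the whole range where a loop can exist, and
that range is found explicitly. We also determine exactly when a limit cycle is
present. The interpretation of the loop has to be corrected: the compound function
of \cite{V} does not solve the model, even in the weak sense. We find the wave that
the loop does describe, and all the admissible compactons of the same invariant
form.

The main difficulty is uniqueness of the speed. A change of speed does not rotate
the vector field, so the integrand of the Melnikov integral has no fixed sign. We
determine the sign of the integral by adding exact derivatives, in the spirit of
the method of Dulac functions \cite{GG}, and by using an explicit barrier for one
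separatrix.

The paper is arranged as follows. Section~2 explains on an example when a loop can
be joined to a constant. Section~3 introduces the model and gives the global
analysis of the planar system (Theorem~1). Section~4 returns to the partial
differential equations and classifies the continuous waves (Theorem~2) and the
compactons (Theorem~3).

\section{Compactons and peaked waves from the geometric viewpoint}

Consider the equation $u_t+(u^2)_x+(u^2)_{xxx}=0$ of \cite{RH}. Its waves
$u=U(x-ct)$, $c>0$, satisfy
\begin{equation}\label{K22}
(U^2)''+U^2-cU=C
\end{equation}
with a constant $C$. Put $y=(U^2)'$ and multiply the vector field by $2U$. This
gives the system $\dot U=y$, $\dot y=2U(C+cU-U^2)$. For every $C\ge0$ it has a
homoclinic loop
\[
y^2=2CU^2+\tfrac43cU^3-U^4,\qquad U>0,
\]
which is traversed in a finite interval of the original variable.

If $C=0$, then $U\equiv0$ solves (\ref{K22}), and the loop can be continued by
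zero. The result is the Rosenau--Hyman compacton. If $C>0$, the origin is a
stationary point only because the field was multiplied by $2U$. Continuation by
zero would make the left side of (\ref{K22}) jump, and so does not give a weak
solution. One may instead repeat the loop, which gives a periodic wave with corners.

This distinction is well known for equations with a first integral; see
\cite{GM,AG}. The loop of the relaxing model will turn out to be of the second kind.

\section{The relaxing model and its global qualitative analysis}

\subsection{Reduction to a Li\'enard system}

We write the model of \cite{V} in divergence form:
\begin{equation}\label{pde}
u_t+p_x=\gamma,\qquad V_t-u_x=0,\qquad
\Bigl(\tau p-\frac{\chi}{V}\Bigr)_t=\frac{\kappa}{V}-p .
\end{equation}
The unknowns are the velocity $u$, the specific volume $V$ and the pressure $p$,
and $x<x_0$ is the mass coordinate. The constants $\tau,\chi,\kappa$ are positive
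and $\gamma<0$. As in \cite{V}, we take $\xi<0$ and look for solutions of the form
\begin{equation}\label{ansatz}
u=U(\omega),\quad p=\Pi(\omega)(x_0-x),\quad V=\frac{R(\omega)}{x_0-x},\qquad
\omega=\xi t+\log\frac{x_0}{x_0-x}.
\end{equation}
The second equation of (\ref{pde}) gives $U=\xi R+\mathrm{const}$. Put
$R_1=\kappa/|\gamma|$ and $R_2=\sqrt{\chi/\tau}/|\xi|$. The state of rest is
$R=R_1$, $\Pi=|\gamma|$. The problem depends on three numbers,
\begin{equation}\label{param}
\alpha=\frac{\tau\kappa}{\chi},\qquad
\delta=\frac{|\gamma|\sqrt{\chi\tau}}{\kappa},\qquad
\beta=\frac{R_1}{R_2}=\frac{\tau|\xi|}{\delta}.
\end{equation}
The first two describe the medium. The third is the speed of the wave divided by
the frozen sound speed at rest. We abbreviate
\[
b=1/\beta,\qquad \theta=\delta\beta,\qquad n=\alpha+\theta,\qquad
m=1-n,\qquad k=\alpha\theta,
\]
and introduce the variables
\[
z=\frac{\omega}{\theta},\qquad s=\frac{R_2}{R},\qquad v=s-b,\qquad
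q=\frac{\tau R_2}{\chi}(\Pi+\gamma).
\]
The other two equations of (\ref{pde}) become
\begin{equation}\label{tw}
(q+1/s)'=\theta q,\qquad (q-s)'=q-\alpha v,
\end{equation}
where the prime is $d/dz$. By a {\it wave} we mean a distributional solution of
(\ref{tw}) on $\mathbb R$ with $s>0$ and with $s$, $1/s$, $q$ bounded. The state of
rest is $s=b$, $q=0$. Define
\[
h(s)=s+\frac1s,\quad F(s)=ns+\frac1s,\quad f(s)=n-\frac1{s^2},\quad
g(s)=k(s-b)h_s,
\]
where $h_s=1-s^{-2}$.

\st{Lemma 1.} Put $y=\alpha v-(1-\theta)q$ and $Q=F(s)-y$. For every wave the
functions $h(s)$ and $Q$ are Lipschitz, and
\begin{equation}\label{hQ}
h(s)'=y=F(s)-Q,\qquad Q'=kv .
\end{equation}
If $\theta\ne1$, systems (\ref{tw}) and (\ref{hQ}) are equivalent.

\pf We have $h=(q+1/s)-(q-s)$ and $Q=(q+1/s)-\theta(q-s)+\alpha b$. Form the same
combinations of the equations (\ref{tw}). They are independent if $\theta\ne1$.
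\epf

Where $s$ is continuous and $s\neq1$, the time $T$ defined by $dz=h_s\,dT$ turns
(\ref{hQ}) into the Li\'enard system
\begin{equation}\label{L}
\dot s=y,\qquad \dot y=f(s)y-g(s).
\end{equation}
For $\theta\ne1$ this is the planar system of \cite{V}, up to a change of
coordinates and of time. Its stationary points are $A=(b,0)$ and $B=(1,0)$. The
second lies on the singular line $s=1$.

In the rest of this section $0<\beta<1$, that is, $R_1<R_2$. Closed orbits and
loops are understood to lie in the half-plane $s>1$. The point $B$ is a saddle
with eigenvalues
\[
\mu_\pm=\tfrac12\Bigl(-m\pm\sqrt{m^2+8k(b-1)}\Bigr).
\]
At $A$ the determinant is positive and the trace is $n-\beta^2$. Hence $A$ is a
source for $\beta<\beta_H$ and a sink for $\beta>\beta_H$, where
\[
\beta_H=\tfrac12\Bigl(\delta+\sqrt{\delta^2+4\alpha}\Bigr).
\]
This is the Andronov--Hopf value $\xi_{cr}$ of \cite{V}. Note that $\beta_H<1$ if
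and only if $\alpha+\delta<1$. We shall use the primitives
\[
J(s)=\int_1^s\eta\,h_\eta\,d\eta=\frac{s^2-1}{2}-\log s,\qquad
G(s)=\int_1^s(\eta-b)h_\eta\,d\eta=J(s)-b\,(h(s)-2).
\]

\subsection{Bounds for cycles and separatrices}

The first bound comes from the classical transformation of Filippov \cite{Fil}.

\st{Lemma 2.} If (\ref{L}) has a closed orbit or a homoclinic loop, then
\begin{equation}\label{nbound}
\beta^2<n\le\frac{2}{3b-1},\qquad\text{and so}\qquad m\ge\frac{3(b-1)}{3b-1}>0 .
\end{equation}

\pf Put $w=k(G(s)-G(b))$ and $w_0=-kG(b)$. Let $F_1(w)$, $0\le w\le w_0$, and
$F_2(w)$, $w\ge0$, denote $F$ as a function of $w$ on $[1,b]$ and on $[b,\infty)$.
The orbit meets $s=b$ at two values $Q_-<F(b)<Q_+$. Since $\dot Q=g$, its left and
right parts are graphs $w_1(Q)$ and $w_2(Q)$ over $[Q_-,Q_+]$. They vanish at the
ends, are positive inside, and satisfy $dw_i/dQ=F_i(w_i)-Q$. For a loop this
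equation also holds at $B$, by continuity.

Suppose $F_2>F_1$ on $(0,w_0]$. Near either end the inverse functions solve
$dQ/dw=1/(F_i(w)-Q)$ with the same initial value. The right side is Lipschitz in
$Q$, and for $w>0$ it is smaller for $i=2$ than for $i=1$. By comparison, $w_2>w_1$
near $Q_-$ and $w_2<w_1$ near $Q_+$. This is impossible, because $w_2-w_1$ has a
positive derivative at each interior zero. The case $F_2<F_1$ is symmetric.

Thus there are $1\le s_1<b<s_2$ with $F(s_1)=F(s_2)$ and $G(s_1)=G(s_2)$. The first
equality says that $s_1s_2=1/n$. The second says that $b$ is the mean of $s$ over
$[s_1,s_2]$ with weight $h_s$. This weight is increasing, and by concavity
$h_s/(s-s_1)$ is nonincreasing. Therefore
\[
\tfrac12(s_1+s_2)<b\le\tfrac13(s_1+2s_2).
\]
It follows that $b^2>s_1s_2\ge s_1(3b-s_1)/2\ge(3b-1)/2$.
\epf

The unstable and stable separatrices of $B$ in $s>1$ begin as graphs $y_+(s)>0$ and
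$y_-(s)<0$, which satisfy $dy/ds=f-g/y$. Let $(1,s^\pm)$ be the maximal intervals
on which they keep their signs. Since $g<0$ on $(1,b)$, we have $s^\pm\ge b$. For
large $s$ we have $d|y_-|/ds<-n/2$, so $s^-<\infty$. The value $s^+=\infty$ is
allowed. The equality $s^+=b$ means that the separatrix tends to $A$ without
winding, so that $A$ is a stable node. Likewise, $s^-=b$ requires an unstable node.

The function
\[
d(\beta)=\frac1{s^-}-\frac1{s^+}
\]
is continuous on $(0,1)$. Indeed, $s^\pm$ are lower semicontinuous by continuous
dependence of the separatrices on $\beta$. Upper semicontinuity follows from
transversality to $y=0$ if $b<s^\pm<\infty$, and from hyperbolicity of the node if
$s^\pm=b$.

Consider the region between the two graphs over $1\le s\le\min(s^+,s^-)$. It is
positively invariant if $d<0$ and negatively invariant if $d>0$. The
Poincar\'e--Bendixson theorem gives three cases:
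\begin{itemize}
\item[(a)] if $d<0$, the unstable separatrix tends to $A$ or to a closed orbit as
$T\to+\infty$;
\item[(b)] if $d>0$, the stable separatrix tends to $A$ or to a closed orbit as
$T\to-\infty$;
\item[(c)] if $d=0$, the separatrices form a homoclinic loop.
\end{itemize}

\st{Lemma 3.} If $s^+<\infty$, then $\alpha<\beta^2$, $\theta<\beta^2$, and
\begin{equation}\label{barrier}
y_+(s)<\ell(s):=\alpha\,\frac{s^2-1}{s+b}\qquad(1<s<s^+).
\end{equation}

\pf A direct calculation gives
\[
\Delta:=f-\frac g\ell-\ell_s=\frac{\theta b^2-1}{s^2}+\frac{\alpha(b^2-1)}{(s+b)^2}.
\]
The function $s^2\Delta$ is increasing, so $\Delta$ can change sign only from minus
to plus. The difference $Y=y_+-\ell$ satisfies $Y_s=\Delta+gY/(y_+\ell)$. Let
$\rho>0$ solve $\rho_s=-g\rho/(y_+\ell)$. It increases on $(1,b)$ and so is bounded
near $s=1$. Hence
\[
\rho(s)Y(s)=\int_1^s\rho\,\Delta\,d\eta .
\]
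The left side is negative near $s^+$. By the sign property of $\Delta$, the
integral is then negative on all of $(1,s^+)$, which proves (\ref{barrier}). Also,
$\Delta$ is negative somewhere, so $\theta b^2<1$. For fixed $b$, system (\ref{L})
is symmetric in $\alpha$ and $\theta$. Exchanging them gives $\alpha b^2<1$.
\epf

\subsection{Uniqueness of the homoclinic speed}

We first prove an elementary estimate. For a function $\Phi$ write
\[
[\Phi](s)=\frac{\Phi(s)-\Phi(b)-\Phi_s(b)v}{v^2}
=\int_0^1(1-\eta)\,\Phi_{ss}(b+\eta v)\,d\eta .
\]
For example, $[1/(s+c)]=(b+c)^{-2}(s+c)^{-1}$. We also need the inequality
\begin{equation}\label{pade}
\log r\le\frac{(r-1)(r+5)}{2(2r+1)}\qquad(r>0).
\end{equation}
It holds because the right side minus the left side vanishes at $r=1$ and has
derivative $(r-1)^3/(r(2r+1)^2)$. Put
\begin{gather*}
\lambda=\frac{b+2}{b-1},\qquad L(s)=\frac{\log s}{s^2-1},\\
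\Psi(s)=(1+\lambda)\bigl(mL(s)-n\log s\bigr)
+\lambda b\Bigl(\frac{2m}{s+1}-\frac1{2s}\Bigr).
\end{gather*}

\st{Lemma 4.} If $m\ge3(b-1)/(3b-1)$, then
\[
[\Psi](s)\ge\frac1{2b^2}\quad(1<s\le b),\qquad
[\Psi](s)\ge\frac1{bs}\quad(s\ge b).
\]

\pf Since $\log s\ge2(s-1)/(s+1)$ for $s\ge1$,
\begin{equation}\label{Lss}
L_{ss}=\frac{(6s^2+2)\log s}{(s^2-1)^3}-\frac{5s^2-1}{s^2(s^2-1)^2}
\ge\frac{7s^2+4s+1}{s^2(s+1)^4}\ge\frac6{s(s+1)^3}.
\end{equation}
Therefore
\[
s^3\Psi_{ss}\ge\Upsilon(s):=(1+\lambda)ns
+m\,\frac{6(1+\lambda)s^2+4\lambda bs^3}{(s+1)^3}-\lambda b .
\]
The fraction has derivative
$\bigl(12(1+\lambda)s+6(2\lambda b-1-\lambda)s^2\bigr)/(s+1)^4>0$, so $\Upsilon$ is
increasing. Using $n=1-m$ and the bound on $m$, we get
\[
\frac{\Upsilon(b)}b=1+m\,\frac{2b^4+b^3+3b^2+b-1}{(b-1)(b+1)^3}
\ge2+\frac{b^2(3b^2-5b+3)+3b-2}{(3b-1)(b+1)^3}>2 .
\]
Thus $\Psi_{ss}\ge2b/s^3$ for $s\ge b$, and there $[\Psi]\ge b\,[1/s]=1/(bs)$.

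Now let $s\le b$. On $(1,b]$, (\ref{Lss}) gives $L_{ss}\ge6/(b(s+1)^3)$. From
(\ref{pade}) with $r=s/b$ we get $[-\log s]\ge3/(2b(2s+b))$. Hence
\[
s\,[\Psi]\ge\Theta(s):=\frac{3(1+\lambda)ns}{2b(2s+b)}
+\Bigl(\frac{3(1+\lambda)}b+2\lambda b\Bigr)\frac{ms}{(b+1)^2(s+1)}-\frac\lambda{2b}.
\]
The function $\Theta$ is concave, so it suffices to check $\Theta(s)\ge s/(2b^2)$
at the two ends. At the right end, $\Theta(b)=\Upsilon(b)/(2b^2)>1/b$. At the left
end,
\begin{align*}
2b\,\Theta(1)-\frac1b
&=\frac m{b-1}\cdot\frac{2b^4+2b^3-b^2+3b+3}{(b+1)^2(b+2)}-\frac{b^2+2}{b(b+2)}\\
&\ge\frac{3b^5+b^4-10b^3+7b+2}{b(3b-1)(b+1)^2(b+2)} .
\end{align*}
The last numerator is positive, because $3b^5+7b\ge2\sqrt{21}\,b^3>9b^3$ and
$b^4>b^3$.
\epf

\st{Lemma 5.} Fix $\alpha$ and $\delta$. If $d(\beta)=0$, then $d$ is smooth near
$\beta$ and $d'(\beta)<0$.

\pf Here $b<s^+=s^-<\infty$, so $s^\pm$ depend smoothly on the parameters. The
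conclusions of Lemmas 2--4 all hold. Parametrize the loop so that it passes through
$(s^+,0)$ at $T=0$, and put
\[
E(T)=\exp\Bigl(-\int_0^Tf\,dT\Bigr).
\]
Since $f(1)=-m$, the weight $E$ is comparable to $e^{mT}$. We have $m>0$ and
$m+\mu_-=-\mu_+<0$. Hence $E\,(|y|+s-1)$ decays exponentially at both ends. This
justifies the integrations below, all of which are over $T\in\mathbb R$.

{\it Step 1: the Melnikov integral} (cf.\ \cite{Perko}). Let $X$ be the vector
field (\ref{L}) and let $D=b\,\partial_b$, taken with $\theta=\delta/b$. Then
$DX=(0,\theta(\alpha sh_s-y))$. Let $\Gamma_\pm(T)$ be the separatrices, with
$\Gamma_\pm(0)=(s^\pm,0)$. The functions $W_\pm=X\wedge D\Gamma_\pm$ satisfy
\[
\frac d{dT}(EW_\pm)=\theta Ey(\alpha sh_s-y),\qquad W_\pm(0)=g(s^+)Ds^\pm .
\]
Integrate the equation for $W_+$ over $T<0$ and the one for $W_-$ over $T>0$. This
gives
\[
g(s^+)\,D(s^+-s^-)=\theta M,\qquad M=\int Ey(\alpha sh_s-y)\,dT .
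\]
As $g(s^+)>0$ and $b=1/\beta$, we must show that $M>0$.

{\it Step 2: exact identities.} Write $\av\Phi=\int\Phi(s)h_sE\,dT$. This is
integration against a finite positive measure. Let $\Phi\in C^1[1,s^+]$.
Integrating the $T$-derivatives of $Ey\Phi$, of $E\Phi$ and of $Ey^2$ gives
\begin{gather}
\int E\Phi_sy^2\,dT=k\av{v\Phi},\label{i1}\\
\int E\Phi_sy\,dT=\av{\Phi f/h_s}\qquad\text{if }\Phi(1)=0,\label{i2}\\
\int Efy^2\,dT=2\int Egy\,dT.\label{i3}
\end{gather}
Taking $\Phi=1$ in (\ref{i1}) shows that $\av v=0$. Taking $\Phi=v$ in (\ref{i1})
and $\Phi=J$ in (\ref{i2}) gives $M=\alpha\av{Jf/h_s-\theta v^2}$. Taking $\Phi=F$
in (\ref{i1}) and $\Phi=G$ in (\ref{i2}) turns (\ref{i3}) into
$\av{vF}=2\av{Gf/h_s}$. Consequently
\[
M=\alpha\av\Xi,\qquad
\Xi=(J+\lambda G)\frac f{h_s}-\frac\lambda2\,vF-\theta v^2 .
\]
Since $f/h_s=n-m/(s^2-1)$, we have
\[
\frac{Jf}{h_s}=n\Bigl(\frac{s^2}2-\log s\Bigr)+mL-\frac12,\qquad
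\frac{(h-2)f}{h_s}=n(s-2)+\frac1s-\frac{2m}{s+1}.
\]
It follows that $\Xi-\Psi-\frac12(\alpha-\theta)v^2$ is an affine function of $s$.

Next, $f(b)>0$ by (\ref{nbound}), and
\[
(J+\lambda G)(b)=\frac{2b+1}{b-1}
\Bigl(\frac{(b-1)(b+5)}{2(2b+1)}-\log b\Bigr)\ge0
\]
by (\ref{pade}). Thus $\Xi(b)\ge0$. Together with $\av v=0$, this yields
\begin{equation}\label{Mlow}
\frac M\alpha\ge\av{v^2\Bigl(\frac{\alpha-\theta}2+[\Psi]\Bigr)} .
\end{equation}

{\it Step 3: the barrier.} Apply (\ref{i2}) to the nondecreasing function
$\Phi=\max(v,0)^3/(2s)$. By Lemma 3, $y\le\ell$ on the whole loop. Hence
$\av{(\Phi f-\Phi_s\ell)/h_s}\le0$. For $s>b$ put $r=b/s\in(0,1)$. Then
$f/h_s\ge f\ge n(1-r^2)$, because $n>\beta^2$, and $\ell/h_s=\alpha s^2/(s+b)$. We
obtain
\begin{equation}\label{add}
0\ge\av{\mathbf 1_{s>b}\,v^2\Bigl(\frac n2(1-r)(1-r^2)-\alpha
+\frac{\alpha r}{2(1+r)}\Bigr)} .
\end{equation}
Add (\ref{add}) to (\ref{Mlow}) and use Lemma 4. For $s<b$ the coefficient of $v^2$
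is at least $\frac12(\alpha-\theta+\beta^2)$. For $s>b$ it is at least
\[
r\Bigl(\beta^2-\frac n2(1+r-r^2)+\frac\alpha{2(1+r)}\Bigr)
\ge r\Bigl(\beta^2-\frac38\alpha-\frac58\theta\Bigr).
\]
Both bounds are positive, since $\alpha,\theta<\beta^2$ by Lemma 3. Hence $M>0$.
\epf

\subsection{The bifurcation diagram}

For closed orbits we use the uniqueness criterion of Zhang \cite{Zhang}, in the
form given in \cite[Theorem 1.1, $K=0$]{CCT}. In our signs it reads as follows. Let
$f$ and $g$ be smooth on an open interval $I\ni b$, with $(s-b)g(s)>0$ for
$s\ne b$, and let $f/g$ be strictly decreasing on each side of $b$. Then (\ref{L})
has at most one closed orbit in $I\times\mathbb R$, and such an orbit is hyperbolic
and attracting.

\st{Lemma 6.} System (\ref{L}) has at most one closed orbit. If it exists, it is
hyperbolic and attracting.

\pf If there is a closed orbit, then $m>0$ and $nb^2>1$ by Lemma 2. In the expansion
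\[
\frac{kf}g=\frac m2\Bigl(\frac1{(b-1)(s-1)}-\frac1{(b+1)(s+1)}\Bigr)
+\frac{nb^2-1}{(b^2-1)(s-b)}
\]
both terms then decrease on $(1,b)$ and on $(b,\infty)$. So the criterion applies
with $I=(1,\infty)$.
\epf

\st{Theorem 1.} Let $0<\beta<1$. If $\alpha+\delta\ge1$, system (\ref{L}) has
neither a closed orbit nor a homoclinic loop. If
\begin{equation}\label{range}
\alpha+\delta=\frac{\tau\kappa}\chi+\frac{|\gamma|\sqrt{\chi\tau}}\kappa<1,
\end{equation}
it has a homoclinic loop for exactly one value $\beta=\beta_*$. This value depends
smoothly on $\alpha$ and $\delta$, and
\begin{equation}\label{speed}
\max\{\sqrt\alpha,\delta\}<\beta_*<\beta_H .
\end{equation}
A closed orbit exists if and only if $\beta_*<\beta<\beta_H$. It is unique,
hyperbolic and attracting.

\pf If $\alpha+\delta\ge1$, then $n\ge(\alpha+\delta)\beta\ge\beta>2/(3b-1)$, and
Lemma 2 gives the first claim.

Assume (\ref{range}). For $\beta\le\max\{\sqrt\alpha,\delta\}$, Lemma 3 gives
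$s^+=\infty$, so $d>0$. For $\beta\ge\beta_H$, Lemma 2 excludes closed orbits and
loops. For $\beta>\beta_H$ the point $A$ is a sink, so case (b) cannot occur and
$d<0$. Hence $d$ has a zero, and every zero satisfies (\ref{speed}). By Lemma 5 the
zero is unique, and it is smooth in the parameters by the implicit function theorem.

Every closed orbit surrounds $A$. If $\beta_*<\beta<\beta_H$, then $d<0$ and $A$ is
a source, so (a) gives a closed orbit. If $\beta<\beta_*$, then $d>0$. By (b) and
Lemma 6 the stable separatrix of $B$ issues from $A$, which leaves no room for a
closed orbit. Finally, a closed orbit at $\beta=\beta_*$ would be hyperbolic and
would persist for some $\beta<\beta_*$. So there is none.
\epf

\st{Remark.} Condition (\ref{range}) is exactly the hypothesis $R_1<R_2$ at
$\xi=\xi_{cr}$ under which the cycle is born in \cite{V}. The number $\beta_*$
corresponds to the value $\xi_{cr_2}=-\delta\beta_*/\tau$ of that paper. For the
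data $\chi=1.5$, $\kappa=10$, $\gamma=-0.04$, $\tau=0.07$ used there, (\ref{speed})
gives $0.012649<-\xi_{cr_2}<0.012662$.

\section{Traveling waves of system (\ref{pde})}

From now on $\beta>0$ is arbitrary. We use the following observation twice. Suppose
a wave has $h(s)=2$ at a point $z_0$. Then $s\to1$ as $z\to z_0$, so $y=F(s)-Q$ is
continuous at $z_0$ and $h(s)$ is differentiable there. Since $2$ is the minimum of
$h$,
\begin{equation}\label{sonic}
y(z_0)=0,\qquad Q(z_0)=F(1).
\end{equation}

\subsection{Continuous waves}

In \cite{V} the loop is continued by the profile attached to the point $B$:
\[
u=0,\qquad V=\frac{R_2}{x_0-x},\qquad p=\Pi_2(x_0-x),\qquad
\Pi_2=\frac{\kappa-\tau\xi\gamma R_2}{(1+\tau\xi)R_2}.
\]
For this profile
\begin{equation}\label{defect}
u_t+p_x-\gamma=-\Pi_2-\gamma=\frac{|\gamma|(1-\beta)}{1-\theta}.
\end{equation}
This is not zero at $\beta=\beta_*$. Thus the compound function violates the
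momentum balance on an open set, and it is not a weak solution. The next theorem
lists the continuous waves that do exist.

\st{Theorem 2.} A continuous wave other than the state of rest exists if and only
if (\ref{range}) holds and $\beta_*\le\beta<\beta_H$. For each such $\beta$ there
is exactly one nonconstant continuous periodic wave, up to translation. It is
smooth if $\beta>\beta_*$. If $\beta=\beta_*$, it is Lipschitz and has one corner
per period, at its minimum $s=1$, with slopes $\mu_\pm/2$.

Every other nonconstant continuous wave tends to the state of rest as
$z\to-\infty$ and to the orbit of the periodic wave as $z\to+\infty$. All these
waves have positive pressure. In particular, there is no continuous compacton or
solitary wave of the form (\ref{ansatz}) with $\xi<0$.

\pf We first show that $s\ge\min(1,b)$. In the region $s<\min(1,b)$ we have
$s'=y/h_s$ with $h_s<0$, and $y'=-kv>0$ wherever $y=0$. If $y\ge0$ at a point of
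this region, then $y>0$ and $s$ decreases from that point on. Then $Q'=kv$ stays
below a negative constant, and $Q$ is unbounded. So $y<0$ throughout the region,
and $s$ increases there. But then, if the region is visited at all, $Q$ is
unbounded as $z\to-\infty$. This proves the claim.

Let $b\le1$. Then $v\ge0$, so $Q$ is monotone and bounded and $v$ is integrable.
Average the equation $h'=F(s)-Q$ over long intervals. Since $h$ is bounded, we get
$Q(\pm\infty)=F(b)$. Hence $Q$ is constant and $s\equiv b$. Then $q'=q$, and $q=0$
by boundedness.

Let $b>1$, so that $s\ge1$. At a point where $s=1$ we have $Q=F(1)$ by
(\ref{sonic}), while $Q'=k(1-b)\ne0$. Such points are therefore isolated. On each
complementary interval, $(s,y)$ runs through a whole bounded orbit of (\ref{L}) in
$s>1$. Along a separatrix $h_s$ decays exponentially in $T$, so $B$ is reached at a
finite value of $z$. Thus the orbit tends to $B$ at the finite ends of the interval
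and at no others.

The point $A$ is a node, a focus or a centre. So it cannot be both a forward and a
backward limit of nonconstant orbits. The only possible limit sets of our orbits
are then $A$, $B$, the cycle and the loop. The cycle is attracting. The loop
attracts from inside, because the trace $-m$ at $B$ is negative \cite{Perko}.
Neither can be the backward limit set of another orbit in $s>1$.

Suppose that $s$ takes the value $1$. Then both separatrices are bounded and stay
in $s>1$. If they were different, the stable one would issue from $A$ and the
unstable one would tend to the cycle. The stable one would then have to cross the
cycle, which is impossible. So $\beta=\beta_*$, and the wave is the loop repeated
periodically.

Suppose instead that $s>1$ everywhere, and that the orbit is neither $A$ nor the
cycle. Then it issues from $A$, and so it tends from inside to the cycle or to the
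loop. Theorem 1 now gives the range of $\beta$.

Conversely, each of these orbits gives a wave by Lemma 1, since $\theta<1$. For the
repeated loop, $h$ and $Q$ are continuous at the junctions, so (\ref{hQ}) holds in
distributions. The one-sided limits of $s'=y/h_s$ there are $\mu_\pm/2$.

Finally, all these orbits lie in the region $y\le y_+(s)$, where
$y\le\ell(s)\le\alpha(s-1)$. The pressure has the sign of $q+\alpha b$, and
\[
(1-\theta)(q+\alpha b)=\alpha(s-\delta)-y\ge\alpha(1-\delta)>0 .
\]
This completes the proof.
\epf

\subsection{Compactons with shocks}

System (\ref{pde}) is hyperbolic, so it is natural to allow jumps. Joining smooth
arcs through a sonic point and a shock goes back to Dressler's roll waves \cite{Dr};
for a similar planar problem see \cite{LMS}.

Since $h(s)$ is continuous, a jump exchanges $s$ and $1/s$. The variable $s$ is the
ratio of the local frozen sound speed to the speed of the wave. We call a wave
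{\it admissible} if $s$ has one-sided limits everywhere and satisfies the Lax
condition $s(z-0)\ge s(z+0)$. A {\it compacton} is an admissible wave with
$s\not\equiv b$ and $s=b$ outside a bounded interval. Its velocity and specific
volume then differ from their rest values only on a bounded set.

Put $\phi(s)=\log s+1-1/s$. This function is increasing and $\phi(1)=0$. For $a>1$
define the pulse $s_a(z)$ by
\begin{equation}\label{pulse}
\phi(s_a)=
\begin{cases}
\phi(a)+kz, & -\phi(a)/k\le z<0,\\
\phi(1/a)+kz, & 0<z\le-\phi(1/a)/k,\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
It rises from $1$ to $a$, jumps down to $1/a$, and rises back to $1$. Its width is
$(2\log a+a-1/a)/k$.

\st{Theorem 3.} A compacton exists if and only if $\beta=1$ and
\begin{equation}\label{res}
(1-\alpha)(1-\delta)=0,\qquad\text{that is,}\qquad
\chi=\tau\kappa\quad\text{or}\quad\chi\tau\gamma^2=\kappa^2 .
\end{equation}
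In that case each pulse (\ref{pulse}) is a compacton, and every compacton is a
finite or countable chain of non-overlapping translates of such pulses. The
pressure is given by
\begin{equation}\label{press}
q(z)=v(z)-(1-\alpha)\int_z^\infty e^{z-\eta}v(\eta)\,d\eta .
\end{equation}
If $\alpha=1$, the perturbation of the pressure has compact support. If
$\alpha\ne1$, then behind the wave it is a nonzero multiple of $e^{-t/\tau}$ that
does not depend on $x$.

\pf Consider a compacton. Outside a bounded interval, $(s,Q)=(b,F(b))$ by
(\ref{hQ}). Suppose $b>1$, and let $z_2$ be the right end of the support of $v$.
Admissibility and the continuity of $h(s)$ give $s(z_2-0)=b$. Near $z_2$, system
(\ref{hQ}) is therefore a regular differential equation, and our solution passes
through its stationary point. So $v=0$ near $z_2$, a contradiction. If $b<1$, the
same argument applies at the left end. Hence $b=1$ and $\theta=\delta$.

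Let $(z_1,z_2)$ be a component of the open set $\{h(s)>2\}$. By admissibility, $v$
can change sign on it only once, from plus to minus. Put
\[
w=h(s)-2-\bigl(Q-F(1)\bigr).
\]
Since $F=h-ms$ and $m+k=(1-\alpha)(1-\delta)$, equations (\ref{hQ}) give
\[
y=w-mv,\qquad w'=w-(1-\alpha)(1-\delta)\,v .
\]
By (\ref{sonic}), both $Q-F(1)$ and $w$ vanish at $z_1$ and at $z_2$. Therefore
\[
\int_{z_1}^{z_2}v\,dz=0,\qquad
(1-\alpha)(1-\delta)\int_{z_1}^{z_2}e^{-z}v\,dz=0 .
\]
The first equality shows that $v$ does change sign, say at $z_*$. Then
\begin{equation}\label{pos}
\int_{z_1}^{z_2}e^{-z}v\,dz=\int_{z_1}^{z_2}(e^{-z}-e^{-z_*})\,v\,dz>0,
\end{equation}
and (\ref{res}) follows. Now $w\equiv0$ and $m=-k$, so $h(s)'=kv$. On each side of
$z_*$ this means $\phi(s)'=k$. Thus $s$ is a translate of some $s_a$ on
$(z_1,z_2)$.

The second equation of (\ref{tw}) can be written as
\[
(v-q)'=(v-q)-(1-\alpha)v .
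\]
Its only bounded solution is (\ref{press}).

Conversely, let $\beta=1$, assume (\ref{res}), and define $s$ and $q$ by
(\ref{pulse}) and (\ref{press}). Then the second equation of (\ref{tw}) holds. The
function $h(s)$ is continuous and $h(s)'=kv$. Also $(1-\theta)(v-q)=0$, so
$\alpha v-(1-\theta)q=-mv=kv$. Hence the difference of the two equations (\ref{tw})
holds as well, and $(s,q)$ is an admissible wave.

To the right of the support, $q=0$. To the left, $q=-(1-\alpha)Ce^z$, where $C>0$
by (\ref{pos}). If $\alpha\ne1$, then $\theta=1$ and
$(x_0-x)e^z=x_0e^{-t/\tau}$. This gives the last assertion.
\epf

\st{Remark.} By (\ref{press}), the pressure is positive for pulses with $a$ close
to $1$. For $\alpha=1$ we have $q=v$, that is, $p=\kappa/V$. The pulses then solve
the ordinary equations of an isothermal gas in a field of force, for every
$\gamma<0$.

\section{Conclusions and discussion}

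For waves of the form (\ref{ansatz}) with $\xi<0$ we have proved the following.
\begin{itemize}
\item The homoclinic loop exists {\bf exactly under condition (\ref{range}), and
then for exactly one speed}. A limit cycle exists precisely between this speed and
the Andronov--Hopf speed, and it is unique.
\item The loop describes {\bf a peaked periodic wave}. The model has no continuous
compacton and no continuous solitary wave.
\item Admissible compactons exist {\bf exactly when $\chi=\tau\kappa$ or
$\chi\tau\gamma^2=\kappa^2$}. They move at the frozen sound speed, contain shocks,
and are given by (\ref{pulse}) and (\ref{press}).
\end{itemize}

Relaxation is thus the source of the smooth periodic waves, but it obstructs
compactons. When $\chi>\tau\kappa$ they survive only at one value of the force, and
even then they leave behind a uniform drop in pressure that decays in time.

We have not addressed the stability of these waves as solutions of (\ref{pde}).
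Attraction in Theorem 1 refers only to the planar system. By (\ref{defect}), the
pattern seen in the simulations of \cite{V} cannot be an exact solution composed of
the loop and the profile at $B$. Its description remains open, as does the
classification of discontinuous waves with unbounded support.

\end{document}
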